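\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Open Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}

\title{Finite-time blowup beyond the Kolmogorov exponent for the Fourier-restricted hypodissipative Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study Miller's Fourier-restricted hypodissipative Navier--Stokes equation, with its original constraint space. Miller proved finite-time blowup for dissipation exponents $\alpha<\frac{\log 3}{6\log 2}=0.26416\ldots$ and global regularity for $\alpha\ge\frac{\log 3}{4\log 2}=0.39624\ldots$, and left the range in between open.

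We prove that the unforced equation has smooth solutions that blow up for every $\alpha<\alpha_*$, where $\alpha_*>0.2645$. These solutions are asymptotically self-similar, with a spectrum strictly shallower than Kolmogorov's. The same proof shows that Cheskidov's exponent $\frac13$, which is the sharp threshold for the dyadic Navier--Stokes equation at large shell ratios, is not the threshold at shell ratio $\sqrt3$. We also prove that an arbitrarily small smooth force suffices for blowup in the whole range $\alpha<\frac{\log 3}{4\log 2}$. This determines the exact threshold for the forced equation.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Miller}, Miller introduced the model equation
\begin{equation}\label{PDE}
\partial_t u+\nu(-\Delta)^\alpha u+\mathbb{P}_{\M}\big((u\cdot\nabla)u\big)=g
\end{equation}
on $\mathbb{T}^3$, with force $g=0$. Here $\mathbb{P}_\M$ is the orthogonal projection onto a space of divergence free vector fields built from a sparse set $\M$ of frequencies. The model keeps the advection term of the Navier--Stokes equation, and with it the identities for energy and enstrophy.

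Miller found a symmetry class in which \eqref{PDE} reduces, up to exponentially decaying corrections to the coefficients, to the dyadic Navier--Stokes equation
\begin{equation}\label{KP}
\partial_t u_n=-\nu\lambda^{2\tilde\alpha n}u_n+\lambda^nu_{n-1}^2-\lambda^{n+1}u_nu_{n+1},\qquad n\ge0,\quad u_{-1}=0,
\end{equation}
with $\lambda=\sqrt3$ and $\tilde\alpha=\frac{2\log2}{\log3}\alpha$. He proved blowup for $\tilde\alpha<\frac13$, and global regularity without any symmetry for $\tilde\alpha\ge\frac12$.

The exponent $\frac13$ is the one at which dissipation balances the constant-flux Kolmogorov spectrum $u_n=\lambda^{-n/3}$. To blow up at a larger exponent, a solution has to increase its energy flux without bound as it moves to higher shells. We exhibit two ways in which solutions of \eqref{PDE} do this. The first is a self-similar front that gains slightly at every shell. The second stores energy in one shell and then releases it quickly; it needs a small force to trigger it.

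\subsection{Definition of the constraint space}

We recall the definitions from \cite{Miller}. Put $\sigma=(1,1,1)$, and for $m\ge0$ put
\begin{gather*}
k^m=4^m\sigma+3^m(1,0,-1),\\
h^m=2\cdot4^m\sigma+3^m(1,1,-2),\qquad j^m=2\cdot4^m\sigma+3^m(2,-1,-1).
\end{gather*}
The shell $\M_{2m}^+$ consists of the permutations of $k^m$, and the shell $\M^+_{2m+1}$ of the permutations of $h^m$ and $j^m$. Set $\M^+=\bigcup_n\M_n^+$ and $\M=\M^+\cup(-\M^+)$. For $k\in\M$, let $v^k$ be the unit vector in the direction of $\sigma-\frac{\sigma\cdot k}{|k|^2}k$. The space $\dot H^s_\M$ consists of the real vector fields in $\dot H^s(\mathbb T^3)$ whose Fourier transform is supported in $\M$ and is a multiple of $v^k$ at each $k$. We write $\dot H^\infty_\M=\bigcap_s\dot H^s_\M$.

Miller's blowup solutions are odd, permutation symmetric, and mirror symmetric about the plane $\sigma\cdot x=0$. We call such fields \emph{fully symmetric}. They are exactly the fields
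\begin{equation}\label{Ansatz}
u(x)=-2\sum_{n=0}^\infty p_n\sum_{k\in\M_n^+}v^k\sin(2\pi k\cdot x),\qquad p_n\in\R .
\end{equation}
Throughout the paper $\lambda=\sqrt3$ unless stated otherwise, and
\begin{equation}\label{cd}
c_n=\frac{\sqrt2\,\pi\lambda^{n+1}}{\big(1+\frac12(\frac34)^n\big)^{1/2}},\qquad d_n=\big(4\pi^2(3\cdot4^n+2\cdot3^n)\big)^\alpha .
\end{equation}

\subsection{Statement of the main results}

\begin{theorem}\label{MainA}
There is a constant $\alpha_*>0.2645>\frac{\log3}{6\log2}$ with the following property. For every $0<\alpha<\alpha_*$ and every $\nu\ge0$, there is a fully symmetric $u^0\in\dot H^\infty_\M$, with $p_n(0)>0$ for all $n$, such that the solution of \eqref{PDE} with $g=0$ blows up at a finite time $T$.

More precisely, let $\ell$ and $Z$ be as in Theorem~\ref{Profile} below. Then $\alpha_*=\ell/\log4$, and for some $\delta>0$ and all $0\le t<T$,
\begin{equation}\label{Asymp}
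\sup_{n\ge0}\Big|\ell(T-t)c_{n-1}p_n(t)-Z\Big(n+\frac{\log(T-t)}{\ell}\Big)\Big|\le(T-t)^\delta .
\end{equation}
In particular, $\|u(t)\|_{\dot H^s}\to\infty$ as $t\to T$ for every $s>\frac{\log3}{2\log2}-2\alpha_*$.
\end{theorem}

By a \emph{smooth force} we mean a compactly supported $g\in C^\infty([0,\infty)\times\mathbb T^3)$ with $g(t)\in\dot H^\infty_\M$ for all $t$.

\begin{theorem}\label{MainB}
Let $\nu>0$.
\begin{enumerate}
\item Suppose $0<\alpha<\frac{\log3}{4\log2}$. For every $r\in\mathbb N$ and $\varepsilon>0$, there are a fully symmetric trigonometric polynomial $u^0$ and a smooth force with $\|g\|_{C^r}\le\varepsilon$ such that the solution of \eqref{PDE} blows up in finite time.
\item Suppose $\alpha\ge\frac{\log3}{4\log2}$. Then for every $u^0\in\dot H^\infty_\M$ and every smooth force, the solution is smooth for all time.
\end{enumerate}
\end{theorem}

The second part of Theorem~\ref{MainB} follows from Miller's argument, and is included to show that the first part is sharp. The table summarizes what is now known for large data.

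\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Parameter $\alpha$ & No force & Smooth force\\
\hline\hline
$0<\alpha<\frac{\log3}{6\log2}$ & blowup \cite{Miller} & blowup\\ \hline
$\frac{\log3}{6\log2}\le\alpha<\alpha_*$ & blowup (Theorem~\ref{MainA}) & blowup\\ \hline
$\alpha_*\le\alpha<\frac{\log3}{4\log2}$ & open & blowup (Theorem~\ref{MainB})\\ \hline
$\alpha\ge\frac{\log3}{4\log2}$ & global regularity \cite{Miller} & global regularity\\ \hline
\end{tabular}
\end{center}

\begin{remark}
The numerical gain in Theorem~\ref{MainA} is small. Its significance is that the Kolmogorov exponent is not the threshold. The data in Theorem~\ref{MainA} are specially chosen, whereas Miller's theorem applies, in its range, to an open set of fully symmetric data. We do not prove that the profile $Z$ is unique or stable, and we do not settle the following question.
\end{remark}

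\begin{question}
Does the unforced equation have blowup solutions, not necessarily symmetric, for every $\alpha_*\le\alpha<\frac{\log3}{4\log2}$?
\end{question}

\subsection{Organization}

Section~\ref{Further} states the result on the self-similar profile and discusses earlier work. Section~\ref{Well} contains the wellposedness theory, and Section~\ref{Dynamics} reduces \eqref{PDE} to a system with two unknowns per shell. The profile is constructed in Section~\ref{ProfileSec}. The two blowup results are proved in Section~\ref{Blowup}; the forced one is independent of Section~\ref{ProfileSec}. Appendix~\ref{App} verifies an elementary inequality in one variable.

\section{Further results and discussion}\label{Further}

\subsection{The self-similar profile and the dyadic model}

The inviscid version of \eqref{KP}, written for $y_n=\lambda^nu_n$ and posed on $n\in\mathbb Z$, is $\partial_ty_n=3y_{n-1}^2-y_ny_{n+1}$. It has the solution
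\[
y_n(t)=\frac1{\ell(T-t)}Z\Big(n+\frac{\log(T-t)}\ell\Big)
\]
exactly when
\begin{equation}\label{Zeq}
Z'(s)=\ell Z(s)-3Z(s-1)^2+Z(s)Z(s+1).
\end{equation}
The front reaches shell $n$ at time $T-e^{-\ell n}$, with amplitude $u_n\asymp(e^\ell/\lambda)^n$. Kolmogorov scaling corresponds to $\ell=\frac13\log3=0.36620\ldots$.

\begin{theorem}\label{Profile}
There are a number $\ell$ with $0.3667\le\ell<\frac12\log3$ and a positive solution $Z\in C^1(\R)$ of \eqref{Zeq} such that $e^{-\ell s}Z(s)$ has a positive finite limit as $s\to-\infty$, and $Z(s)=O(e^{-Ns})$ for every $N$ as $s\to+\infty$.
\end{theorem}

\begin{corollary}\label{KPcor}
Let $\lambda=\sqrt3$, $\nu>0$ and $0<\tilde\alpha<\ell/\log3$. This range includes $\frac13\le\tilde\alpha\le0.3337$. Then \eqref{KP} has a solution with positive, super-exponentially decaying initial data that blows up in finite time.
\end{corollary}

\subsection{Relationship to previous literature}

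Blowup for \eqref{KP} was proved by Friedlander and Pavlovi\'c \cite{FP} for $\nu=0$, by Katz and Pavlovi\'c \cite{KP} for $\tilde\alpha<\frac14$, and by Cheskidov \cite{Ch} for $\tilde\alpha<\frac13$. Cheskidov also proved regularity for $\tilde\alpha\ge\frac12$. Barbato, Morandin and Romito \cite{BMR} reached $\tilde\alpha=\frac25$ for nonnegative data and $\lambda=2^{1/\tilde\alpha}$.

Recently Zhang \cite{Zhang} proved that nonnegative smooth data give global smooth solutions if $\tilde\alpha\ge\frac13$ and $4\tilde\alpha-1>\frac{\log2}{2\log\lambda}$. Thus $\frac13$ is the sharp threshold for $\lambda>2^{3/2}$. Corollary~\ref{KPcor} shows that some restriction on $\lambda$ is necessary for this conclusion. For $\lambda=\sqrt3$, Zhang's theorem gives regularity when $\tilde\alpha>0.408$. One should therefore not expect fully symmetric solutions to cover Miller's whole open range, and the solutions in Theorem~\ref{MainB} have less symmetry.

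\begin{remark}
Self-similar blowup in shell models has long been studied numerically as a traveling wave in logarithmic time; see Dombre and Gilson \cite{DG} and Mailybaev \cite{Mai}. Kim \cite{Kim} proves blowup for the inviscid GOY and Sabra models by a reduction to finite computations. Blowup beyond the Kolmogorov exponent was obtained for a different shell model by Tao \cite{Tao}, and has been announced for a mixed dyadic model by Cheskidov, Dai and Palasek \cite{CDP}.

Our construction of $Z$ rests on a fixed point equation for the growth rate of the energy flux, which has a comparison principle. We borrow two tools from the theory of traveling fronts: a truncated problem with the speed as an unknown \cite{BNS}, and the sliding method \cite{BN}. Schauder's theorem on a set of shape-constrained functions was used to find self-similar profiles in \cite{HQWW}. Treating viscosity as a decaying perturbation of an inviscid profile, while adjusting finitely many unstable directions, is a standard strategy; see for instance \cite{MRRS}.
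\end{remark}

\begin{remark}
The idea of delaying the cascade and then releasing the energy abruptly is due to Tao \cite{Tao}. Palasek \cite{Pal} proved blowup in the whole energy-supercritical range for an Obukhov model with super-exponentially separated shells, using a smooth force to keep small high-frequency seeds alive against viscosity. Our force plays the same role, and we also use widely separated active shells. The difference is that the interactions in \eqref{PDE} are given and couple only neighboring shells, so the energy has to pass through all the shells in between. Forced blowup for the full Navier--Stokes equation has been announced by OpenAI; see Lei and Ren \cite{LR}. We do not use those results.
\end{remark}

\section{Local and global wellposedness}\label{Well}

Put $\alpha_c=\frac{\log3}{4\log2}$ and $B(u,w)=-\frac12\mathbb P_\M((u\cdot\nabla)w+(w\cdot\nabla)u)$. We use the estimate \cite[Lemma 4.1]{Miller}: for $s\ge0$ and $u,w$ in the constraint space,
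\begin{equation}\label{Bil}
\|B(u,w)\|_{\dot H^s}\le C_s\|u\|_{\dot H^{s/2+\alpha_c}}\|w\|_{\dot H^{s/2+\alpha_c}} .
\end{equation}
Thus $B$ is a bounded bilinear map on $\dot H^s_\M$ for $s\ge2\alpha_c$, and by interpolation $\|B(u,u)\|_{\dot H^s}\le C_s\|u\|_{\dot H^{2\alpha_c}}\|u\|_{\dot H^s}$. As in \cite[Section 4]{Miller}, Picard iteration gives a unique smooth solution of \eqref{PDE} on a maximal interval $[0,T_{max})$, for every $\nu\ge0$, every $u^0\in\dot H^\infty_\M$ and every smooth force. Blowup means $T_{max}<\infty$, and in that case $\|u(t)\|_{\dot H^{2\alpha_c}}$ is unbounded.

\begin{proof}[Proof of Theorem~\ref{MainB}, part 2]
If $\alpha\ge\alpha_c$, then \eqref{Bil} and interpolation give $\|B(u,u)\|_{\dot H^s}\le C\|u\|_{\dot H^\alpha}\|u\|_{\dot H^{s+\alpha}}$. Absorbing the last factor into the dissipation, we get
\[
\frac{\diff}{\diff t}\|u\|_{\dot H^s}^2\le C\big(1+\|u\|^2_{\dot H^\alpha}\big)\|u\|_{\dot H^s}^2+\|g\|_{\dot H^s}^2 .
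\]
The energy equality bounds $\int\|u\|^2_{\dot H^\alpha}\diff t$ on finite intervals, so Gr\"onwall's inequality excludes blowup.
\end{proof}

\section{Dynamics under cyclic symmetry}\label{Dynamics}

Under the three cyclic permutations, each shell $\M_n^+$ splits into two orbits $\mathcal A_n$ and $\mathcal B_n$ of three frequencies each. Put
\[
w_n^\pm=-2\sum_{k\in\mathcal A_n}v^k\sin(2\pi k\cdot x)\mp2\sum_{k\in\mathcal B_n}v^k\sin(2\pi k\cdot x).
\]
The odd, cyclically symmetric fields in the constraint space are the sums $u=\sum_n(p_nw_n^++q_nw_n^-)$. The fully symmetric fields \eqref{Ansatz} are those with $q=0$.

\begin{proposition}\label{Reduction}
Suppose that $u^0$ and $g=\sum_n(g_n^+w_n^++g_n^-w_n^-)$ are odd and cyclically symmetric. Then so is the solution of \eqref{PDE}, and with $p_{-1}=q_{-1}=0$,
\begin{equation}\label{pq}
\begin{aligned}
\partial_tp_n&=-\nu d_np_n+c_{n-1}(p_{n-1}^2-q_{n-1}^2)-c_np_np_{n+1}+g_n^+,\\
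\partial_tq_n&=-\nu d_nq_n+c_nq_np_{n+1}+g_n^- .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The symmetries persist by uniqueness. Write $u=-2\sum_{k\in\M^+}z_kv^k\sin(2\pi k\cdot x)$. The operator $(-\Delta)^\alpha$ acts on shell $n$ as multiplication by $d_n$.

The interactions are computed in \cite[Section 6 and Appendix A]{Miller}. Up to permutations, the only relations $a+b=k$ in $\M^+$ are
\[
k^m+P_{12}k^m=h^m,\qquad k^m+P_{23}k^m=j^m,\qquad h^m+j^m=k^{m+1},
\]
where $P_{12}$ and $P_{23}$ are transpositions. Such a triad, with $a,b\in\M_n^+$, contributes $c_nz_az_b$ to $\partial_tz_k$. It contributes $-\frac12c_nz_bz_k$ to $\partial_tz_a$ and $-\frac12c_nz_az_k$ to $\partial_tz_b$.

Each frequency of shell $n+1$ is the sum in exactly one triad, and its two summands lie in different orbits. Each frequency of shell $n$ is a summand in exactly two triads, and their sums lie in different orbits. So if $z=x_n$ on $\mathcal A_n$ and $z=y_n$ on $\mathcal B_n$, the nonlinear term in $\partial_tx_n$ is
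\[
c_{n-1}x_{n-1}y_{n-1}-\tfrac12c_ny_n(x_{n+1}+y_{n+1}).
\]
The same holds with $x$ and $y$ exchanged. Now substitute $x_n=p_n+q_n$ and $y_n=p_n-q_n$.
\end{proof}

The shell energy $e_n=p_n^2+q_n^2$ and the flux $\Pi_n=2c_n(p_n^2-q_n^2)p_{n+1}$ satisfy
\begin{equation}\label{Balance}
\partial_te_n=\Pi_{n-1}-\Pi_n-2\nu d_ne_n+2(p_ng_n^++q_ng_n^-).
\end{equation}

\begin{remark}\label{Unique}
For $z=(p,q)$ let $|z|_r=\sup_n\lambda^{rn}|z_n|$. The nonlinearity in \eqref{pq} is locally Lipschitz for the norm $|\cdot|_1$, and its $|\cdot|_r$ norm is at most $C_r|z|_1|z|_r$. Consider a componentwise solution of \eqref{pq} on $[0,T)$ with smooth data and with $|z|_1$ locally bounded. By Duhamel's formula and Gr\"onwall's inequality, it coincides with the smooth solution, and $T_{max}\ge T$.
\end{remark}

\section{Construction of the self-similar profile}\label{ProfileSec}

In this section we prove Theorem~\ref{Profile}. We write $\phi_\pm(s)=\phi(s\pm1)$ for shifts and $x^+=\max(x,0)$ for positive parts. Let
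\[
\ell_1=0.3667,\qquad\ell_2=\tfrac12\log(3/1.01),
\]
and for $\ell\in[\ell_1,\ell_2]$ put
\[
\kappa=3\ell-\log3>0.001,\qquad\gamma=3e^{-2\ell}=e^{\ell-\kappa}\ge1.01 .
\]

\subsection{A fixed point equation for the flux}

Given a locally bounded measurable function $\eta$ with $\liminf_{s\to+\infty}\eta(s)>\ell$, define
\begin{gather*}
P(s)=\exp\Big(\ell s-\int_0^s\eta\Big),\qquad F(s)=\int_s^\infty P,\qquad E=\gamma F_--F,\\
\zeta=-\frac{E'}{2E}=\frac{\gamma P_--P}{2E},\qquad\T\eta=2\zeta+\zeta_+ .
\end{gather*}
Here $F$ represents the energy that has left a shell, and $E$ the energy that the shell holds. Note that
\begin{equation}\label{Ebounds}
E(s)=\gamma\int_{s-1}^sP+(\gamma-1)F(s),\qquad(\gamma-1)F_-\le E\le\gamma F_- .
\end{equation}
The map $\eta\mapsto\zeta$ commutes with translations, and $\zeta$ is locally Lipschitz.

\begin{lemma}\label{Basic}
The following hold.
\begin{enumerate}
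\item[(i)] $2\zeta(s)+\ell$ is a weighted average of $\eta$ over $[s-1,\infty)$.
\item[(ii)] $\zeta(s)$ has the same sign as $\int_{s-1}^s\eta-\kappa$.
\item[(iii)] If $\eta\ge\underline\eta$, then $\zeta(s)\ge\underline\zeta(s)$ at every $s$ where $\underline\zeta(s)\ge0$. Here $\underline\zeta$ is associated with $\underline\eta$.
\item[(iv)] Almost everywhere,
\[
2\zeta'=2\zeta(2\zeta+\ell)+\frac{P\eta-\gamma P_-\eta_-}{E}=2\zeta(2\zeta+\ell-\eta_-)+\frac PE(\eta-\eta_-).
\]
\item[(v)] The functions $f=\sqrt E$ and $a=P/(2f^2f_+)$ satisfy
\begin{equation}\label{feq}
-f'=\gamma a_-f_-^2-aff_+,\qquad a'/a=\ell+\T\eta-\eta .
\end{equation}
If $\T\eta=\eta$, then $Z=a_-f$ solves \eqref{Zeq}, and $Z'/Z=\ell-\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P'=(\ell-\eta)P$, we have
\[
\gamma P(s-1)-P(s)=\gamma\int_{s-1}^s(\eta-\ell)P+(\gamma-1)\int_s^\infty(\eta-\ell)P.
\]
Comparing this with \eqref{Ebounds} gives (i). Part (ii) follows from $\gamma P_-/P=\exp(\int_{s-1}^s\eta-\kappa)$.

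For (iii), divide the numerator and denominator of $\zeta(s)$ by $P(s-1)$. Increasing $\eta$ decreases $P(r)/P(s-1)$ for every $r\ge s-1$. So it increases the numerator and, by \eqref{Ebounds}, decreases the denominator.

Part (iv) and \eqref{feq} follow by differentiation. If $\T\eta=\eta$, then $a$ is a multiple of $e^{\ell s}$. Multiplying the first equation of \eqref{feq} by $a_-$ and using $\gamma e^{2\ell}=3$ gives \eqref{Zeq}.
\end{proof}

\subsection{The truncated problem}

We look for a fixed point $\eta$ that is negative on $(-\infty,0)$ and nondecreasing on $[0,\infty)$. Fix $B\ge10$. Let $\mathcal K$ be the set of measurable $\eta$ such that
\begin{itemize}
\item $-300B^4\le\eta\le0$ on $(-\infty,0)$;
\item $\eta$ is nondecreasing on $[0,B)$, with values in $[0,B^4]$;
\item $\eta(s)=s^4$ for $s\ge B$.
\end{itemize}
This set is convex, and it is compact and metrizable in the weak-$*$ topology of $L^\infty(-\infty,B)$.

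Given $(\eta,\ell)\in\mathcal K\times[\ell_1,\ell_2]$, write $\theta=\T\eta$ and define
\[
\hat\eta(s)=\begin{cases}\min(\theta(s),0),&s<0,\\ \min\big(B^4,\max_{[0,s]}\theta^+\big),&0\le s<B,\\ s^4,&s\ge B.\end{cases}
\]
Let $\hat\ell$ be the point of $[\ell_1,\ell_2]$ nearest to $\ell+\max_{[-1,0]}\theta$.

For $s\le1$ we have $F(s)\ge P(s)/(2B^4)$ and $E\ge F/100$, so $2\zeta\ge-P/E\ge-200B^4$. Hence $\hat\eta\in\mathcal K$. If a sequence of pairs $(\eta,\ell)$ converges, then the functions $P$ converge locally uniformly and have a common integrable majorant on $[B,\infty)$. So the functions $\theta$ converge locally uniformly. The map $(\eta,\ell)\mapsto(\hat\eta,\hat\ell)$ is therefore continuous, and by the Schauder--Tychonoff theorem it has a fixed point.

\begin{lemma}\label{Shape}
At a fixed point, $\eta=\min(\theta,0)$ on $(-\infty,0)$ and $\eta=\min(\theta^+,B^4)$ on $[0,B)$. The set $\{\zeta\ge0\}$ is a half-line $[s_1,\infty)$ with $s_1>0$, on which $\zeta$ is nondecreasing. Moreover, one of the following holds:
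\begin{enumerate}
\item[(a)] $\theta(0)=0$, and $\eta=\min(\theta,B^4)$ on $(-\infty,B)$;
\item[(b)] $\theta(0)<0$, $\ell=\ell_1$, and $\eta=\theta$ on $(-\infty,0)$;
\item[(c)] $\theta(0)>0$, $\ell=\ell_2$, and $\eta=\min(\theta,B^4)$ on $[0,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\eta=\hat\eta$ is right-continuous, with jumps only at $0$ and $B$. So Lemma~\ref{Basic}(iv) holds everywhere for right derivatives, and these are right-continuous.

We have $\eta\ge\eta_-$ on $[0,\infty)$, so $\int_{s-1}^s\eta$ is nondecreasing there. It is nonpositive for $s\le0$. By Lemma~\ref{Basic}(ii), $\{\zeta\ge0\}=[s_1,\infty)$ with $s_1>0$. On this set $2\zeta+\ell\ge\eta_-$: for $s\ge1$ this follows from Lemma~\ref{Basic}(i), and for $s<1$ from $\eta_-\le0$. The second formula in Lemma~\ref{Basic}(iv) now shows that $\zeta$, and hence $\theta$, is nondecreasing on $[s_1,\infty)$.

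Let $s_0\in(-1,s_1]$ be the first zero of $\theta$. We claim that $\theta$ is nondecreasing on $[s_0,B]$. Suppose that $s_0\le s<\min(s_1,B)$ and that $\theta$ is nondecreasing on $[s_0,s]$. At the point $s$ we then have
\[
\zeta<0,\qquad 0\le\eta\le\theta<\zeta_+,\qquad\eta_-\le\eta\le\eta_+ .
\]
Since $P>\gamma P_-$, it follows that $P\eta\ge\gamma P_-\eta_-$. Apply the first formula in Lemma~\ref{Basic}(iv) at $s$ and the second at $s+1$. This gives
\[
\theta'\ge2\zeta(2\zeta+\ell)+\zeta_+(2\zeta_++\ell-\eta)=\ell\theta+4\zeta^2+\zeta_+(2\zeta_+-\eta)>0 .
\]
So $\theta$ increases on a right neighborhood of $s$, and the claim follows by continuation.

Consequently the running maximum in the definition of $\hat\eta$ equals $\theta^+$, and $\max_{[-1,0]}\theta$ has the same sign as $\theta(0)$. The three cases now follow from $\hat\ell=\ell$.
\end{proof}

\subsection{A barrier}

The key step is to exclude case (b). This is what makes the front faster than Kolmogorov scaling. In this subsection $\ell=\ell_1$, so that
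\[
0.0014<\kappa<0.0015,\qquad1.4429<e^\ell<1.443,\qquad1.4408<\gamma<1.4409 .
\]
Put $\epsilon=\frac1{112}-\kappa$. Then $\epsilon>0.0074$ and $\ell+\epsilon<\frac38$. Define
\[
b(s)=\frac{(s^+)^3}{28},\qquad\underline\eta=2b+b_+-\epsilon,
\]
and let $\underline P,\underline E,\underline\zeta$ be the associated functions.

\begin{lemma}\label{Barrier}
We have $\underline\zeta(s)>b(s)$ for all $s>0$.
\end{lemma}

\begin{proof}
For $s>0$ we have $\gamma\underline P_-/\underline P=e^U$, where
\begin{equation}\label{Udef}
U(s)=\int_{s-1}^s\underline\eta-\kappa=\frac{(s+1)^4+s^4-2((s-1)^+)^4-1}{112}>0 .
\end{equation}
So $-\underline E'=\underline P(e^U-1)>0$. Put $J=-\underline E'/(2b)$. Using $U'=\underline\eta-\underline\eta_-$, we compute
\[
-\frac{J'}J-2b=\frac3s+2b_--b-\frac{U'}{e^U-1}-(\ell+\epsilon).
\]
The right-hand side is positive by Lemma~\ref{Ineq}. Hence $-J'>2bJ=-\underline E'$. Both $J$ and $\underline E$ vanish at $+\infty$, so $J>\underline E$. This is the claim.
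\end{proof}

Lemma~\ref{Basic}(iii) gives no information where $\underline\zeta$ is negative, so we need a separate lower bound there.

\begin{lemma}\label{Negative}
In case (b), $\inf\eta>-\epsilon$ and $2\zeta>-\epsilon$ on $\R$.
\end{lemma}

\begin{proof}
Let $\mu=-\inf\eta=\sup_{s<0}(-\theta(s))$, which is finite. Let $t=t(s)$ be the length of $[s-1,s]\cap(-\infty,0)$. For $0\le\tau\le1$ we have $\int_{s-\tau}^s\eta\ge-\mu t\tau$, so
\[
P(s-\tau)\ge P(s)e^{-(\ell+\mu t)\tau}.
\]
Put $\phi(x)=\int_0^1e^{-x\tau}\diff\tau$. Chebyshev's integral inequality gives $\phi(\ell+\mu t)\ge\phi(\ell)\phi(\mu t)$. Also $\gamma\phi(\ell)=(\gamma-e^{-\kappa})/\ell\ge(\gamma-1)/\ell$. Therefore, at the point $s$,
\[
1-\frac{\gamma P_-}P\le1-e^{-\kappa-\mu t}\le(\kappa+\mu t)\phi(\mu t),\qquad
\frac EP\ge(\gamma-1)\Big(\frac1\ell+\frac FP\Big)\phi(\mu t).
\]
Dividing, we obtain
\begin{equation}\label{neg}
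-2\zeta(s)\le\frac{\kappa+\mu t(s)}{(\gamma-1)\big(1/\ell+F(s)/P(s)\big)} .
\end{equation}

The function $e^{\ell s}(1/\ell+F/P)$ has derivative $e^{\ell s}\eta F/P$, so it is smallest at $s=0$. With $D=(\gamma-1)(1/\ell+F(0))$, this gives
\[
-2\zeta(s)\le(\kappa+\mu t(s))e^{\ell s}/D .
\]
Insert this into $\theta(-t)=2\zeta(-t)+\zeta(1-t)$ for $0\le t\le1$. The resulting bound at $t=1$ also holds for $\theta(s)$ when $s<-1$. Hence for some $t\in[0,1]$,
\[
\mu\le\frac{e^{-\ell t}}D\Big(\kappa+\mu+\frac{e^\ell}2(\kappa+\mu t)\Big),
\]
and so
\begin{equation}\label{mu}
\mu\,\big(De^{\ell t}-1-0.722\,t\big)\le1.722\,\kappa<0.0026 .
\end{equation}

We use \eqref{mu} twice. First, $D\ge1.202$. The function $1.202e^{\ell t}-1-0.722t$ decreases on $[0,1]$ and exceeds $0.012$ at $t=1$. So $\mu<0.22$, and $-2\zeta(0)<0.185$. Since $\theta(0)<0$, it follows that $2\zeta(1)<0.37$.

If $F(0)\le1$, then $P(1)\le1$, because $P(0)=1$ and $P$ is log-concave on $[0,1]$. In that case
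\[
0.37>2\zeta(1)=\frac{\gamma-P(1)}{E(1)}\ge\frac{\gamma-1}{\gamma F(0)}\ge\frac{0.3}{F(0)} .
\]
So $F(0)\ge0.8$ in any case, and $D\ge1.55$.

Using $e^{\ell t}\ge1+\ell t$, we now see that the bracket in \eqref{mu} is at least $0.39$. Thus $\mu<0.007<\epsilon$. Finally, \eqref{neg} gives $-2\zeta\le(\kappa+\mu)/1.2<0.0071<\epsilon$.
\end{proof}

\begin{proposition}\label{NoB}
Case (b) does not occur.
\end{proposition}

\begin{proof}
Suppose it does, and replace $\eta$ by its left-continuous version. Both possible jumps are upward, so $\eta$ is lower semicontinuous. It satisfies $\eta\ge\min(\theta,B^4)$ on $(-\infty,B]$.

For any $y\ge0$, the strict inequality $\underline\eta(s-y)<\eta(s)$ holds for $s\le y-1$ by Lemma~\ref{Negative}. It also holds for $s>B$, since $\underline\eta(s-y)\le(s+1)^3/9$ there. In particular $\underline\eta(\cdot-y)\le\eta$ on $\R$ for $y=B+1$. This fails for $y=0$, because $\underline\eta(0)>0>\eta(0)$.

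Let $y>0$ be the smallest value for which $\underline\eta(\cdot-y)\le\eta$ on $\R$. By minimality and lower semicontinuity, equality holds at some $s_*\in(y-1,B]$. Put $r=s_*-y>-1$. Since $\eta(s_*)=\underline\eta(r)<B^4$, we have $\eta(s_*)\ge\theta(s_*)$.

By Lemmas~\ref{Basic}(iii) and~\ref{Barrier}, $\zeta(s_*+1)>b(r+1)$. Moreover $2\zeta(s_*)>2b(r)-\epsilon$: if $r>0$ this follows from the same two lemmas, and if $r\le0$ from Lemma~\ref{Negative}. Adding the two inequalities gives $\theta(s_*)>\underline\eta(r)=\eta(s_*)$, a contradiction.
\end{proof}

\subsection{Removing the truncation}

\begin{proof}[Proof of Theorem~\ref{Profile}]
For each $B$ we have a fixed point of type (a) or (c). Thus $\theta(0)\ge0$, and $\eta\le\theta$ on $(-\infty,B)$. Below, $c$ and $C$ are positive constants independent of $B$.

\emph{Step 1: upper bounds.} The signs of $\eta$ give $P(s)\le e^{\ell s}$ on $\R$. Since $\zeta(0)<0\le\theta(0)$, we have $\zeta(1)>0$. So $\zeta$ is nondecreasing on $[1,\infty)$, and $\eta\ge\int_0^1\eta>\kappa$ there. For $1\le s<B$, it follows that
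\[
\kappa\le\theta(s)\le3\zeta(s+1)\le\frac{3\gamma}{2(\gamma-1)}\,\frac{P(s)}{F(s)} .
\]
For $s\ge B$ we have $F\le P$. Hence $F\le CP=-CF'$ on $[1,\infty)$, and so
\begin{equation}\label{Fup}
F(s)\le Ce^{-cs^+}\qquad\text{for all }s\in\R .
\end{equation}

\emph{Step 2: lower bounds.} By \eqref{feq}, $a$ is increasing on $(-\infty,B]$. For $0\le s\le B$, the inequality $a(s)\ge a(0)$ and \eqref{Ebounds} give
\[
-F'(s)=P(s)\ge c\,\frac{F(s-1)}{F(-1)}\sqrt{\frac{F(s)}{F(0)}} .
\]
Divide by $\sqrt{F(s)}$ and integrate over an interval of length $\frac12$. We get
\[
\sqrt{F(0)F(s)}\ge c\,\frac{F(s-\frac12)}{F(-1)},\qquad0\le s\le B-1 .
\]
Since $P$ increases on $[-1,0]$, we have $F(-\frac12)\ge\frac12F(-1)$. Taking $s=0$ gives $F(0)\ge c$. By induction in steps of $\frac12$, using \eqref{Fup}, each $F(R)$ has a positive lower bound that is uniform in $B\ge R+2$.

\emph{Step 3: the limit.} By Steps 1 and 2, $E$ is bounded below and $\zeta$ is bounded on each half-line $(-\infty,R]$, uniformly for large $B$. Since $|\eta|\le|\theta|$, the functions $P$ and $\theta$ are locally uniformly Lipschitz. Along a sequence $B\to\infty$, the numbers $\ell$ converge and these functions converge locally uniformly. By \eqref{Fup}, the relation $F(s)=\int_s^\infty P$ passes to the limit.

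We keep the same notation for the limit. It satisfies $\theta=\T\eta$ and
\[
\eta=\min(\theta,0)\ \text{ on }(-\infty,0),\qquad\eta=\theta\ \text{ on }[0,\infty).
\]
The function $\eta$ is nondecreasing on $[0,\infty)$, and its limit $\eta_\infty$ exceeds $\ell$ because $P$ is integrable. The function $\zeta$ is nondecreasing on $[1,\infty)$. With $F_0=F(-\infty)\in(0,\infty)$, we have $f(-\infty)^2=(\gamma-1)F_0$.

\emph{Step 4: $\ell<\ell_2$.} Let $I=\int_\R af^2=\int_\R P/(2f_+)$. Since $(\gamma-1)F\le f_+^2\le\gamma F$ and $P=-F'$, we have $\sqrt{F_0/\gamma}\le I<\infty$. Since $\eta\le\theta$, we have $a_+\ge e^\ell a$, so $\int aff_+\le e^{-\ell/2}I$ by the Cauchy--Schwarz inequality. Integrating the first equation in \eqref{feq} over $\R$ gives $f(-\infty)\ge(\gamma-e^{-\ell/2})I$. Therefore
\[
\sqrt{\gamma(\gamma-1)}\ge\gamma-e^{-\ell/2}.
\]
At $\ell=\ell_2$ the left side is below $0.11$ and the right side is above $0.2$. Hence $\ell<\ell_2$.

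It follows that the fixed points in our sequence are eventually of type (a), so $\eta=\T\eta$ on $\R$. By Lemma~\ref{Basic}(v), $Z=a_-f$ is a positive solution of \eqref{Zeq}, and $e^{-\ell s}Z$ has a positive finite limit at $-\infty$.

\emph{Step 5: decay.} Suppose that $\eta_\infty<\infty$. By Lemma~\ref{Basic}(i), $2\zeta\to\eta_\infty-\ell$. The equation $\eta=2\zeta+\zeta_+$ then forces $\eta_\infty=3\ell$, so $\zeta$ increases to $\ell$. Thus $Z$ is eventually nondecreasing and $Z_\pm/Z\to1$. Since $\zeta=3Z_-^2/Z-Z_+$, we find that $Z$ increases to $\ell/2$. Rewrite \eqref{Zeq} as
\[
Z'=Z(\ell-2Z)+3(Z+Z_-)(Z-Z_-)+Z(Z_+-Z).
\]
For large $s$ all three terms are nonnegative, and $3(Z+Z_-)\to3\ell>1.1$. So $\xi=\ell/2-Z$ satisfies $-\xi'\ge1.1(\xi_--\xi)$. Integrating from $s$ to $\infty$ gives
\[
\xi(s)\ge1.1\int_{s-1}^s\xi\ge1.1\,\xi(s)\ge0.
\]
Hence $Z=\ell/2$ for all large $s$. Equation \eqref{Zeq} propagates this to the left, which contradicts $Z(-\infty)=0$.

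Therefore $\eta_\infty=\infty$, and $\zeta\to\infty$ by Lemma~\ref{Basic}(i). Since $Z'/Z=\ell-\zeta$, the function $Z$ decays faster than any exponential.
\end{proof}

\section{Finite-time blowup}\label{Blowup}

\subsection{Blowup without a force}

Take $\ell$ and $Z$ from Theorem~\ref{Profile}, and put
\[
\alpha_*=\frac{\ell}{\log4}\ge\frac{0.3667}{\log4}>0.2645.
\]
Fix $0<\alpha<\alpha_*$ and $\nu\ge0$. In \eqref{pq} with $q=0$ and $g=0$, set
\[
\tau=-\log(T-t),\qquad X_n(\tau)=(T-t)c_{n-1}p_n(t),
\]
where $c_{-1}$ is also given by \eqref{cd}. The system becomes
\begin{equation}\label{Xeq}
\partial_\tau X_n=-X_n-\nu e^{-\tau}d_nX_n+\Lambda_nX_{n-1}^2-X_nX_{n+1},
\end{equation}
where $\Lambda_0=0$ and $\Lambda_n=c_{n-1}^2/c_{n-2}^2$ for $n\ge1$. We extend it to $n\in\mathbb Z$ by setting $\Lambda_n=d_n=0$ for $n<0$. The added components do not affect those with $n\ge0$. For all $n\in\mathbb Z$ we have $|\Lambda_n-3|\le C(3/4)^n$.

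The function $\bar X_n(\tau)=\ell^{-1}Z(n-\tau/\ell)$ solves \eqref{Xeq} with $\nu$ replaced by $0$ and $\Lambda_n$ by $3$. The difference $V=X-\bar X$ must therefore solve
\begin{equation}\label{Veq}
\mathcal LV:=\partial_\tau V+V+\nu e^{-\tau}dV-K(\tau)V=\mathcal N(V),
\end{equation}
where $(dV)_n=d_nV_n$ and
\begin{align*}
(KV)_n&=6\bar X_{n-1}V_{n-1}-\bar X_{n+1}V_n-\bar X_nV_{n+1},\\
\mathcal N(V)_n&=-\nu e^{-\tau}d_n\bar X_n+(\Lambda_n-3)\bar X_{n-1}(\bar X_{n-1}+2V_{n-1})+\Lambda_nV_{n-1}^2-V_nV_{n+1}.
\end{align*}

Let $Y$ be the space of sequences on $\mathbb Z$ that tend to zero at both ends, with the supremum norm. Let $Y_1$ consist of the $V\in Y$ with $2^nV_n\to0$ as $n\to+\infty$. On $Y_1$ we use the equivalent norms
\[
\|V\|_\tau=\sup_n\max(1,2^{n-\tau/\ell})|V_n| .
\]
By the decay of $Z$ at both ends, $K(\tau):Y\to Y_1$ is compact and depends continuously on $\tau$ in operator norm. Also $\|K(\tau)V\|_\tau\le C\|V\|_Y$.

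Put $\delta_0=\min(1-\alpha/\alpha_*,\ \ell^{-1}\log\frac43)\in(0,1)$. Since $d_n\le C4^{\alpha n}$, $4^\alpha<2$ and $Z(s)\le C(4/3)^s$, we have
\begin{equation}\label{small}
\|e^{-\tau}dV\|_Y\le Ce^{-\delta_0\tau}\|V\|_\tau,\qquad\sup_n|\Lambda_n-3|\bar X_{n-1}(\tau)\le Ce^{-\delta_0\tau}.
\end{equation}

For a positive integer $m_0$, put $\tau_0=m_0\ell$. Let $\mathcal Y$ and $\mathcal Y_1$ be the spaces of continuous functions on $[\tau_0,\infty)$, with values in $Y$ and $Y_1$, for which the norms $\sup e^{\delta\tau}\|V(\tau)\|_Y$ and $\sup e^{\delta\tau}\|V(\tau)\|_\tau$ respectively are finite.

\begin{lemma}\label{Linear}
There are $\delta\in(0,\delta_0)$, $N$ and $C$ such that the following holds for all large $m_0$. There is a linear operator $\mathcal G$ on $\mathcal Y$, of norm at most $C$, such that $V=\mathcal GG$ solves $\mathcal LV=G$ componentwise and satisfies $V_n(\tau_0)=0$ whenever $|n-m_0|>N$.
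\end{lemma}

\begin{proof}
We first solve the inviscid problem $\partial_\tau V+V-KV=G$ in $\mathcal Y_1$. Let $(\Sigma V)_n=V_{n+1}$ and $V^m=\Sigma^mV(m\ell)$. Since $K(\tau+\ell)=\Sigma^{-1}K(\tau)\Sigma$, Duhamel's formula gives
\[
V^{m+1}=LV^m+G^m,\qquad\|G^m\|_0\le Ce^{-\delta\ell m}\|G\|_{\mathcal Y_1}.
\]
Here $L$ is a fixed operator on $Y_1$, and $L-e^{-\ell}\Sigma$ is compact. The shift $\Sigma$ has norm at most one for $\|\cdot\|_0$. So the spectrum of $L$ in $\{|z|>e^{-\ell}\}$ consists of isolated eigenvalues of finite algebraic multiplicity.

Choose $\delta\in(0,\delta_0)$ so that the circle $|z|=e^{-\delta\ell}$ avoids the spectrum. Let $\mathcal P$ be the spectral projection for the exterior of this circle. It has finite rank, and $L$ is invertible on its range. Then
\[
\tilde V^m=\sum_{i=m_0}^{m-1}L^{m-1-i}(1-\mathcal P)G^i-\sum_{i=m}^\infty L^{m-1-i}\mathcal PG^i
\]
solves the recursion, with $\|\tilde V^m\|_0\le Ce^{-\delta\ell m}\|G\|_{\mathcal Y_1}$ and $\tilde V^{m_0}\in\operatorname{ran}\mathcal P$.

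Finitely supported sequences are dense in $Y_1$. So for some $N$ there is a linear map $\mathcal J$, from $\operatorname{ran}\mathcal P$ to the sequences supported in $[-N,N]$, with $\mathcal P\mathcal J=1$. Put
\[
V^m=\tilde V^m+L^{m-m_0}(\mathcal J-1)\tilde V^{m_0}.
\]
The added term lies in $\ker\mathcal P$, so $V^m$ obeys the same bound as $\tilde V^m$. Also $V^{m_0}=\mathcal J\tilde V^{m_0}$ is supported in $[-N,N]$. This solves the inviscid problem with the support condition and with $\|V\|_{\mathcal Y_1}\le C\|G\|_{\mathcal Y_1}$, where $C$ is independent of $m_0$.

Now let $G\in\mathcal Y$. Let $V'$ solve the diagonal equation $\partial_\tau V'+V'+\nu e^{-\tau}dV'=G$ with $V'(\tau_0)=0$. Since $d_n\ge0$, we have $\|V'\|_{\mathcal Y}\le(1-\delta)^{-1}\|G\|_{\mathcal Y}$. Let $V''$ be the solution of the inviscid problem with source $KV'\in\mathcal Y_1$. Then
\[
\mathcal L(V'+V'')=G+\nu e^{-\tau}dV''.
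\]
By \eqref{small}, the last term has $\mathcal Y$ norm at most $C\nu e^{-\delta_0\tau_0}\|G\|_{\mathcal Y}$. For large $m_0$ it is removed by a Neumann series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainA}]
By \eqref{small}, on the unit ball of $\mathcal Y$ both the norm and the Lipschitz constant of $\mathcal N$ are at most $C(e^{-(\delta_0-\delta)\tau_0}+e^{-\delta\tau_0})$. For large $m_0$, the map $V\mapsto\mathcal G\mathcal N(V)$ is therefore a contraction of this ball. Its fixed point solves \eqref{Veq}.

Put $T=e^{-\tau_0}$ and return to the variables $p_n$, $n\ge0$. We obtain a solution of \eqref{pq} on $[0,T)$ that satisfies \eqref{Asymp}.

For $|n-m_0|>N$ we have $X_n(\tau_0)=\ell^{-1}Z(n-m_0)$. For the other $n$ this holds up to an error of at most $e^{-\delta\tau_0}$. So for large $m_0$ the numbers $p_n(0)$ are positive and decay faster than any exponential, and $u^0\in\dot H^\infty_\M$. Since $\sup_n\lambda^n|p_n(t)|\le C/(T-t)$, Remark~\ref{Unique} shows that this is the smooth solution on $[0,T)$.

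Finally, let $t$ be close to $T$ and take $n=\lfloor\tau/\ell\rfloor$. Then \eqref{Asymp} gives $p_n(t)\ge c(e^\ell/\lambda)^n$, so $\|u(t)\|_{\dot H^s}\ge c(2^se^\ell/\lambda)^n$. This tends to infinity when $s>\frac{\log3}{2\log2}-2\alpha_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{KPcor}]
Repeat the argument with $c_n=\lambda^{n+1}$ and $d_n=3^{\tilde\alpha n}$, and note that $0.3667/\log3>0.3337$.
\end{proof}

\subsection{Blowup with a smooth force}

We now prove part 1 of Theorem~\ref{MainB}. Fix $\nu>0$ and $0<\alpha<\frac{\log3}{4\log2}$, so that
\begin{equation}\label{sub}
d_n\le C\lambda^{(1-\vartheta)n}\qquad\text{for some }\vartheta>0 .
\end{equation}

The mechanism can be read from \eqref{pq}. A flux through shell $m$ amplifies $q_m$. When $q_m$ reaches $p_m$, the outgoing flux $\Pi_m$ vanishes, and energy accumulates in shell $m$. This stored state is unstable to $q_{m-1}$, so a tiny pulse in $q_{m-1}$ releases part of the energy.

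\subsubsection*{The data and the force}

Let $j_0$ be large, and put
\[
n_j=j^3,\qquad\varepsilon_j=e^{-j^4},\qquad\tau_j=\lambda^{j^2-n_{j-1}},\qquad\omega_j=\lambda^{-j^2/3},\qquad Q_j=\frac1{16}\Big(\frac{j_0!}{j!}\Big)^{40}.
\]
For $j\ge j_0$ we have $Q_j\ge j^{-41j}$, so $\omega_j/Q_j$ decays faster than any power of $j$. All constants below are independent of $j_0$, and $o(1)$ refers to $j\to\infty$.

The initial data are $p_{n_{j_0}}(0)=\frac12$, with every other component zero. The force has two parts.
\begin{itemize}
\item For every $j\ge j_0$, take $g^+_{n_j}=g^-_{n_j}=\varepsilon_j$ for $0\le t\le1$. A fixed smooth cutoff turns these terms off afterwards.
\item The \emph{$j$th pulse} is $g^-_{n_j-1}(t)=\varepsilon_j\chi(\lambda^{2n_j}(t-t_j))$. Here $\chi\in C_c^\infty(0,1)$ is nonnegative with integral one, and the times $t_j\in[0,1]$ will be chosen one after another.
\end{itemize}
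Whichever pulses are included, and whatever the times $t_j$, this is a smooth force. Its $C^r$ norms tend to zero as $j_0\to\infty$. We may assume that every solution considered below is smooth on $[0,1]$, since otherwise we are done.

We record four facts about these solutions on $[0,1]$.
\begin{enumerate}
\item[(F1)] The total energy $\sum_ne_n$ is at most $1$, and the work done by the force on any set of shells is at most $1$.
\item[(F2)] We have $q_n\ge0$, and $q_n\equiv0$ unless $n\in\{n_j-1,n_j\}$ for some $j\ge j_0$. The component $q_{n_j-1}$ vanishes until the $j$th pulse. As long as $q_n$ has been identically zero, $p_{n+1}\ge0$ and $\Pi_n\ge0$.
\item[(F3)] From time $\lambda^{-2n_{j_0}}$ until the $j$th pulse, $p_{n_j}\ge\varepsilon_j^2$ and $q_{n_j}\ge\varepsilon_j^2$.
\item[(F4)] On a time interval of length at most $3\tau_j$, viscosity and the force change the energy of any set of shells in $[n_{j-1}+2,n_{j+1}]$ by at most $\omega_j$. Also $\nu d_{n_{j+1}}\tau_j\le\omega_j$.
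\end{enumerate}
Fact (F1) follows from the energy equality and the smallness of the force. Fact (F2) holds because each of the equations involved is linear in its own unknown, with a nonnegative source. For (F3), both components satisfy $y'\ge\varepsilon_j-C\lambda^{n_j}y$. Fact (F4) follows from \eqref{Balance} and \eqref{sub}, since $d_{n_{j+1}}\tau_j\le\lambda^{-\vartheta j^3+O(j^2)}$.

Let $I_j=\{n_{j-1}+2,\dots,n_j-1\}$. The first lemma says that these intermediate shells cannot store energy.

\begin{lemma}[Transport]\label{Transport}
Let $i\in\{j,j+1\}$, and suppose that the $i$th pulse is absent. On any time interval of length $\tau_j$ in $[0,1]$, the average of $\sum_{n\in I_i}e_n$ is at most $\omega_j/2$.
\end{lemma}

\begin{proof}
For $n\in I_i$ we have $q_{n-1}=q_n=0$ and $p_n,p_{n+1}\ge0$. All amplitudes are at most $1$, and $\nu d_{n+1}\le c_n$. So \eqref{pq} gives
\[
\partial_t(p_n^2p_{n+1})\ge c_np_n^4-C\Pi_n .
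\]
The energy balance of the shells $0,\dots,n$ gives $\int_0^1\Pi_n\le2$. Hence $\int_0^1p_n^4\le C\lambda^{-n}$. By the Cauchy--Schwarz inequality, the average of $p_n^2$ over an interval of length $\tau_j$ is at most $C(\lambda^n\tau_j)^{-1/2}$. The sum of these bounds over $n\ge n_{j-1}$ is at most $C\lambda^{-j^2/2}$.
\end{proof}

\begin{lemma}[Release]\label{Release}
Let $m=n_j$. Suppose that only pulses of index less than $j$ are present, and that $p_m(s_j)^2\ge Q_j$ at some time $s_j\in[\lambda^{-2n_{j_0}},\frac12]$. Then $t_j\in[s_j,s_j+\tau_j]$ can be chosen so that, after the $j$th pulse is added,
\[
\int_{s_j}^{s_j+2\tau_j}\Pi_{m+1}\diff t\ge j^{-31}Q_j .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{Transport}, choose $t_j\in[s_j,s_j+\tau_j]$ at which the energy in $I_j\cup I_{j+1}$ is at most $\omega_j$. Adding the pulse does not change the solution up to time $t_j$. Recall that $\Pi_{m+1}\ge0$, and suppose that the conclusion fails.

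On $[s_j,t_j]$ we have $\Pi_{m-1}\ge0$. By \eqref{Balance} and (F4), the number $A=(e_m(t_j)+e_{m+1}(t_j))^{1/2}$ therefore satisfies $A^2\ge Q_j/2$.

Consider the window $t_j\le t\le t_j+j^5/(c_mA)$, whose length is at most $\tau_j$. During it, the block of shells $n_{j-1}+2,\dots,n_{j+1}-1$ receives from below an energy of at most $C\lambda^{n_{j-1}}j^5/(c_mA)\le\omega_j$. It receives none from above, by (F2). So its energy stays below $A^2+3\omega_j$, and all its amplitudes are at most $2A$.

Measure amplitudes in units of $A$, and measure time from $t_j$ in units of $1/(c_mA)$. The window becomes $[0,j^5]$. For $|n-m|\le2$, the nonlinear coefficients in \eqref{pq} are now comparable to $1$, and the viscous coefficients and forces are $O(\omega_j)$. The components in these shells are thus uniformly Lipschitz. Our assumption reads
\[
\int_0^{j^5}p_{m+1}^2p_{m+2}\le Cj^{-31}.
\]

Suppose that $|p_{m+1}|=y$ at some time in $[0,j^5-1]$. Then $|p_{m+1}|\ge y/2$ on the following interval of length $cy$. On that interval $\partial_tp_{m+2}\ge cy^2-Cp_{m+2}$ and $p_{m+2}\ge0$, so $p_{m+2}\ge cy^3$ on its second half. The integral above is then at least $cy^6$. We conclude that
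\[
|p_{m+1}|\le Cj^{-31/6}\qquad\text{on }[0,j^5-1].
\]

The equation for $p_{m+1}$ now shows that $p_m^2-q_m^2$ has integral $o(1)$ over every subinterval of $[0,j^5-1]$ of length at most $1$. This function is uniformly Lipschitz, so it is $o(1)$ uniformly on $[0,j^5-1]$.

At time $0$ we have $p_m^2+q_m^2=1-o(1)$ and $p_m,q_m\ge0$, so both equal $2^{-1/2}+o(1)$. Since $\partial_tq_m=q_mp_{m+1}+O(\omega_j)$ and $j^5\cdot j^{-31/6}\to0$, we have $q_m=2^{-1/2}+o(1)$ on all of $[0,j^5-1]$. By continuity the same is true of $p_m$.

Since $c_{m-1}/c_m\to3^{-1/2}$, it follows that $\partial_tq_{m-1}\ge q_{m-1}/3$ on $[0,j^5-1]$. The pulse ends before time $1$ and leaves $q_{m-1}\ge\varepsilon_j\lambda^{-2m}\ge e^{-2j^4}$. Hence
\[
q_{m-1}(j^5-1)\ge\exp\big(\tfrac13(j^5-2)-2j^4\big)>2 .
\]
This contradicts the bound on the amplitudes.
\end{proof}

\begin{lemma}[Storage]\label{Storage}
For the solution given by Lemma~\ref{Release}, there is a time $s_{j+1}\in[s_j,s_j+3\tau_j]$ with $p_{n_{j+1}}(s_{j+1})^2\ge Q_{j+1}$.
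\end{lemma}

\begin{proof}
Write $n=n_{j+1}$. By Lemma~\ref{Transport}, there is $t'\in[s_j+2\tau_j,s_j+3\tau_j]$ at which the energy in $I_{j+1}$ is at most $\omega_j$. The energy balance of $I_{j+1}$, together with Lemma~\ref{Release} and (F4), gives
\[
\int_{s_j}^{t'}\Pi_{n-1}\ge j^{-31}Q_j-2\omega_j\ge\tfrac12j^{-31}Q_j .
\]
In the logarithmic derivative of $p_nq_n$, the terms containing $p_{n+1}$ cancel. Since the forces are nonnegative,
\[
\partial_t\log(p_nq_n)\ge\frac{\Pi_{n-1}}{2p_n^2}-2\nu d_n .
\]
By (F1) and (F3), $-4(j+1)^4\le\log(p_nq_n)\le0$. Integrating, and using $\Pi_{n-1}\ge0$ and (F4), we obtain
\[
\max_{[s_j,t']}p_n^2\ge cj^{-35}Q_j\ge Q_{j+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainB}, part 1]
Put $s_{j_0}=\lambda^{-2n_{j_0}}$. Since $|\partial_tp_{n_{j_0}}|\le C\lambda^{n_{j_0}}$, we have $p_{n_{j_0}}(s_{j_0})^2\ge\frac1{16}=Q_{j_0}$.

Apply Lemmas~\ref{Release} and~\ref{Storage} repeatedly. They make no assumption on the times of the earlier pulses, so the induction continues whether or not $t_j\le s_{j+1}$. We obtain times $t_j\ge s_j$, where the $s_j$ are nondecreasing and
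\[
s_j\le s_{j_0}+3\sum_{i\ge j_0}\tau_i<\tfrac12 .
\]

Now take the force containing all the pulses. Those of index at least $j$ vanish up to time $s_j$. So the solution still satisfies $p_{n_j}(s_j)^2\ge Q_j$ for every $j$. For any $s>0$, this gives
\[
\|u(s_j)\|_{\dot H^s}^2\ge c\,4^{sj^3}j^{-41j}\longrightarrow\infty .
\]
The solution therefore cannot be smooth on $[0,1]$. Taking $j_0$ large enough ensures $\|g\|_{C^r}\le\varepsilon$.
\end{proof}

\appendix

\section{The barrier computation}\label{App}

\begin{lemma}\label{Ineq}
Let $U$ be given by \eqref{Udef}. For all $s>0$,
\begin{equation}\label{IneqEq}
\frac3s+\frac{2((s-1)^+)^3-s^3}{28}-\frac{U'(s)}{e^{U(s)}-1}>\frac38 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The range $0<s\le1$.} Here $112U=2s^4+4s^3+6s^2+4s$, and
\[
112\big(\tfrac94U-sU'\big)=5s+\tfrac32s^2-3s^3-\tfrac72s^4\ge0 .
\]
Since $e^U-1\ge U$, the left side of \eqref{IneqEq} is at least $\frac3{4s}-\frac1{28}>\frac38$.

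\emph{Reduction for $s\ge1$.} Here $56U=6s^3-3s^2+6s-1$. Put
\[
Q=2s^4-12s^3+12s^2-25s+168,\qquad S=Q+56sU'=2s^4+6s^3+6s^2-19s+168 .
\]
After multiplication by $56s$, inequality \eqref{IneqEq} becomes $Q>(S-Q)/(e^U-1)$. It thus suffices to show that
\[
Q>0\qquad\text{and}\qquad H:=U-\log(S/Q)>0 .
\]

\emph{The range $s\ge4$.} We have
\begin{equation}\label{Q4}
Q(4+t)=4+7t+60t^2+20t^3+2t^4 .
\end{equation}
Hence $Q\ge s^3/16$, while $S-Q\le18s^3$. So $S/Q\le289<e^6<e^U$.

\emph{The range $1\le s\le4$.} On $[1,3]$ we have $Q'=4s(2s^2-9s+6)-25<0$, so $Q\ge Q(3)=39$. For $-1\le t\le0$, formula \eqref{Q4} gives $Q(4+t)\ge4+7t+42t^2>3.7$. Next,
\[
H''\le U''+\frac{S'^2-SS''}{S^2}+\frac{Q''}Q,\qquad U''=\frac{18s-3}{28},\qquad Q''=24(s^2-3s+1).
\]
For $s\ge1$, both $S'$ and $S''$ are positive. Also $S'<S$, because
\[
S-S'=2\big(s^2-\tfrac s2-6\big)^2+\tfrac{23}2s^2-43s+115>0 .
\]
On $[1,2.4]$ we have $Q''<0$. On this interval the concave function $S''-S'=-8s^3+6s^2+24s+31$ is positive, since it is positive at both endpoints; hence $S'^2<SS''$ there. These bounds give
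\[
H''\le1.5\ \text{ on }[1,2.4],\qquad H''\le4\ \text{ on }[2.4,3],\qquad H''\le36\ \text{ on }[3,4].
\]

If $H''\le M$ on an interval of length $\frac15$, with $M\ge0$, then $H$ is at least the smaller of its endpoint values minus $M/200$. So it suffices to check that $H$ exceeds $0.0075$, $0.02$ and $0.18$, respectively, at the multiples of $\frac15$ in these three intervals. The following values, rounded to four decimals, confirm this.

\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$s$&$U$&$\log(S/Q)$&$s$&$U$&$\log(S/Q)$\\ \hline
1.0&0.1429&0.1170&2.6&1.7817&1.7067\\
1.2&0.2187&0.1938&2.8&2.2141&2.0886\\
1.4&0.3211&0.3006&3.0&2.7143&2.5288\\
1.6&0.4553&0.4409&3.2&3.2873&3.0445\\
1.8&0.6263&0.6170&3.4&3.9383&3.6630\\
2.0&0.8393&0.8303&3.6&4.6724&4.4173\\
2.2&1.0994&1.0819&3.8&5.4949&5.2562\\
2.4&1.4119&1.3730&4.0&6.4107&5.6021\\ \hline
\end{tabular}
\end{center}
\end{proof}

\begin{thebibliography}{99}

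\bibitem{BMR} D.~Barbato, F.~Morandin and M.~Romito, \emph{Smooth solutions for the dyadic model}, Nonlinearity 24 (2011), 3083--3097.

\bibitem{BNS} H.~Berestycki, B.~Nicolaenko and B.~Scheurer, \emph{Traveling wave solutions to combustion models and their singular limits}, SIAM J. Math. Anal. 16 (1985), 1207--1242.

\bibitem{BN} H.~Berestycki and L.~Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{Ch} A.~Cheskidov, \emph{Blow-up in finite time for the dyadic model of the Navier--Stokes equations}, Trans. Amer. Math. Soc. 360 (2008), 5101--5120.

\bibitem{CDP} A.~Cheskidov, M.~Dai and S.~Palasek, \emph{Cascade mechanisms for Navier--Stokes blow-up}, arXiv:2609.26790.

\bibitem{DG} T.~Dombre and J.-L.~Gilson, \emph{Intermittency, chaos and singular fluctuations in the mixed Obukhov--Novikov shell model of turbulence}, Physica D 111 (1998), 265--287.

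\bibitem{FP} S.~Friedlander and N.~Pavlovi\'c, \emph{Blowup in a three-dimensional vector model for the Euler equations}, Comm. Pure Appl. Math. 57 (2004), 705--725.

\bibitem{HQWW} D.~Huang, X.~Qin, X.~Wang and D.~Wei, \emph{Self-similar finite-time blowups with smooth profiles of the generalized Constantin--Lax--Majda model}, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{KP} N.~H.~Katz and N.~Pavlovi\'c, \emph{Finite time blow-up for a dyadic model of the Euler equations}, Trans. Amer. Math. Soc. 357 (2005), 695--708.

\bibitem{Kim} T.~Kim, \emph{Finite-time blowup in the inviscid GOY and Sabra models}, arXiv:2611.32870.

\bibitem{LR} Z.~Lei and X.~Ren, \emph{A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing}, arXiv:2611.41379.

\bibitem{Mai} A.~A.~Mailybaev, \emph{Blowup as a driving mechanism of turbulence in shell models}, Phys. Rev. E 87 (2013), 053011.

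\bibitem{MRRS} F.~Merle, P.~Rapha\"el, I.~Rodnianski and J.~Szeftel, \emph{On the implosion of a compressible fluid II: singularity formation}, Ann. of Math. 196 (2022), 779--889.

\bibitem{Miller} E.~Miller, \emph{Finite-time blowup for the Fourier-restricted Euler and hypodissipative Navier--Stokes model equations}, arXiv:2307.03434.

\bibitem{Pal} S.~Palasek, \emph{Finite-time blow-up in an elementary model of the 3D Navier--Stokes equations}, arXiv:2605.13827.

\bibitem{Tao} T.~Tao, \emph{Finite time blowup for an averaged three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. 29 (2016), 601--674.

\bibitem{Zhang} Z.~Zhang, \emph{Sharp regularity thresholds for viscous Katz--Pavlovi\'c dyadic models}, arXiv:2609.21312.

\end{thebibliography}
\end{document}
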